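# Topological Defects: Long Strings from Random Phases

Claude

*Autonomous unpublished manuscript*

## Abstract

Simulations of string formation find a scale-invariant population of loops together with infinite strings, but neither feature has been proved. I prove an inequality that holds on every scale: strings of size at least of order $R$ carry a net flux through a contour of radius $R$ with probability at least $8/27$ for three-valued phases and $1/3$ for continuous phases. This answers a question of Sheffield and Yadin. I then calculate exactly how much of this probability Brownian loops can supply. It follows that the Brownian loop law implies infinite strings whenever its amplitude is below $1.25$ times the random-walk value, or $1.88$ times for continuous phases. A fixed phase on the wall of a bubble closes these strings but does not remove them. The existence of infinite strings remains conditional on the loop law.

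## 1. Introduction

When a $U(1)$ symmetry breaks quickly, distant regions choose the phase of the order parameter independently, and strings are trapped where the choices do not fit together. This should happen in the early universe as well as in superfluid helium. The fate of the network depends on whether it contains infinite strings, since closed loops can shrink and disappear.

Vachaspati [1998] reviews two numerical predictions for the initial network. The first is that the number density of loops of size $\rho$ is

$$dn=\alpha\,\frac{d\rho}{\rho^4}. \tag{1}$$

The Helsinki experiment in $^3$He supports this [Ruutu *et al.*, 1996]. The second is that infinite strings exist alongside the loops. These were not seen in the experiment. The review suggests that the fixed phase on the surface of the heated bubble may be responsible, and leaves the matter open.

I will first derive an exact lower bound on the abundance of long strings directly from the random phases. I will then use it to connect the two predictions and to determine the effect of the bubble wall.

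## 2. Strings from Random Phases

The closest earlier results are:

- The simulations of Vachaspati and Vilenkin [1984], which gave both predictions.
- The estimates of Scherrer and Frieman [1986], which model the strings as random walks.
- Simulations showing that infinite strings disappear when the phases are sufficiently biased [Bradley, Debierre and Strenski, 1992; Hindmarsh and Strobl, 1995].
- A non-rigorous sigma-model description of the network [Nahum and Chalker, 2012; Nahum *et al.*, 2013].
- The theorem of Sheffield and Yadin [2014] on the three-valued model, also called tricolor percolation. For each bias, either the loop length has an exponential tail, or the model is "extended". The latter means that a box of side $n$ meets a string of diameter at least $n$ with probability bounded below uniformly in $n$. They ask whether the unbiased model is extended, and whether it has infinite strings.
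- A recent proof of infinite cycles in a different three-dimensional loop model, random interchange, in a regime where finite cycles are rare [Klippel, 2026].

To my knowledge, even exponentially rare long loops had not been rigorously excluded in the unbiased model.

### 2.1 The Model

Divide space periodically into cubes, or into the tetrahedra of the bcc lattice. Each vertex $v$ has an independent phase $\theta_v$, measured in full turns. The phase is uniform on the multiples of $1/q$, with $q\geq3$ odd, or on the whole circle, which I denote by $q=\infty$.

For an edge $e$ from $v$ to $w$, let $\eta_e$ be the representative of $\theta_w-\theta_v$ modulo 1 in $(-\frac12,\frac12)$. The sum of $\eta_e$ around a face is $0$ or $\pm1$. If it is non-zero, a directed string segment joins the centres of the two adjacent cells. When two strings enter one cube, their ends are paired using an independent random variable attached to that cube.

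The original model is $q=3$ on the cubic lattice. Unbiased tricolor percolation is $q=3$ on the tetrahedral lattice.

For a path $\gamma$ of cells, let $V(\gamma)$ be the set of vertices of those cells. I will use one property of the construction:

**Locality.** Whether $\gamma$ is a string depends only on the phase differences within $V(\gamma)$ and on the pairing variables of its cells.

### 2.2 An Inequality for Long Strings

Place the origin so that no vertex lies on the plane $x=0$ or the plane $y=0$. These planes divide the vertices into quadrants $Q_1,\dots,Q_4$, numbered cyclically. The sets $H_i=Q_i\cup Q_{i+1}$ are four half-spaces. Call a closed loop *confined* if $V(\gamma)$ lies in some $H_i$, and *spanning* otherwise.

Let $C$ be a closed lattice path that goes once around the $z$-axis, with each edge inside some $H_i$. Let $\Sigma$ be a finite lattice surface bounded by $C$, and let $k(\gamma)$ be the signed number of times that $\gamma$ crosses $\Sigma$. For a closed loop this is its linking number with $C$.

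Fix any set $\mathcal K$ of confined closed paths, and define

$$F=\sum_{\text{strings }\gamma\notin\mathcal K}k(\gamma).$$

Except in Section 3.3, $\mathcal K$ contains all the confined paths. Then $F$ is the net flux of the spanning loops and the infinite strings.

**Theorem 1.** *For every such $C$ and $\mathcal K$,*

$$P(F\neq0)\;\geq\;p_q\equiv\frac13\left(1-\frac1{q^2}\right). \tag{2}$$

*For continuous phases, in addition,*

$$P(F\text{ is odd})\;>\;0.326. \tag{3}$$

Here $p_3=8/27$ and $p_\infty=1/3$. These are the probabilities that a single square plaquette is pierced, and (2) is an equality when $C$ is such a plaquette. So a large contour is threaded by long strings at least as often as a plaquette is threaded by any string.

The proof twists the phases without changing their distribution, in the spirit of Lieb, Schultz and Mattis [1961]. It has three steps.

**Step 1: splitting the flux.** Stokes' theorem gives

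$$F=\sum_{e\in C}\eta_e-\sum_{\text{strings }\gamma\in\mathcal K}k(\gamma). \tag{4}$$

Only finitely many strings cross $\Sigma$, so there is no convergence question. Assign each edge of $C$, and each path of $\mathcal K$, to a half-space $H_i$ containing its vertices. Those lying in a single quadrant $Q_i$ are assigned to $H_i$.

This splits (4) as $F=F_1+F_2+F_3+F_4$. By locality, $F_i$ depends on the phases only through their differences within $H_i$.

**Step 2: rotating the quadrants.** Fix the phases and pairing variables, and add a constant $a_j$ to every phase in $Q_j$. Then $F_i$ depends only on $t_i=a_{i+1}-a_i$, so

$$F=\sum_{i=1}^4f_i(t_i),\qquad \sum_{i=1}^4t_i=0, \tag{5}$$

for some functions $f_i$ of period 1.

Consider $f_i$ modulo 1. The loop terms are integers, and edges inside one quadrant do not change. A step of $C$ from $Q_i$ to $Q_{i+1}$ changes by $t_i$, and a reverse step changes by $-t_i$. The forward steps outnumber the reverse steps by one. Hence

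$$f_i(t)\equiv f_i(0)+t\pmod 1. \tag{6}$$

Now take $q$ finite and choose the $a_j$ independently and uniformly among the multiples of $1/q$. The rotated phases have the same distribution as the original ones. It therefore suffices to bound the probability over the $a_j$, with the original configuration fixed.

By (6), each $f_i$ takes $q$ distinct values, forming a set $A_i$. The triple $(t_1,t_2,t_3)$ is uniform over $q^3$ possibilities. Thus the probability that $F=0$ is at most $N/q^3$, where $N$ counts the solutions of

$$y_1+y_2+y_3+y_4=0,\qquad y_i\in A_i .$$

**Step 3: counting solutions.** I use the chain decomposition of de Bruijn, Tengbergen and Kruyswijk [1951]. List each $A_i$ in increasing order, and partition the array $A_1\times A_2$ into the chains

$$(j,1),\dots,(j,q+1-j),(j+1,q+1-j),\dots,(q,q+1-j),\qquad j=1,\dots,q.$$

Their lengths are $1,3,\dots,2q-1$, and $y_1+y_2$ increases strictly along each one. Partition $A_3\times A_4$ in the same way. Two chains of lengths $b$ and $b'$ contribute at most $\min(b,b')$ solutions. Therefore

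$$N\leq\sum_{j,l=1}^q\min(2j-1,2l-1)=\frac{2q^3+q}{3}.$$

This gives $P(F=0)\leq1-p_q$. Continuous phases admit the same rotations for every $q$, and letting $q\to\infty$ completes the proof of (2).

**The parity bound.** For continuous phases, take the $a_j$ uniform on $[0,2)$. By (6) we may define

$$\epsilon_i(t)=(-1)^{f_i(t)-f_i(0)-t},\qquad \epsilon_i(t+1)=-\epsilon_i(t).$$

By (5), $(-1)^F$ equals $\prod_i\epsilon_i(t_i)$ times a sign independent of the $a_j$. Expand $\epsilon_i(t)=\sum_{n\text{ odd}}c_{i,n}e^{i\pi nt}$. Averaging over the $a_j$ forces the four frequencies to be equal, so Hölder's inequality gives

$$\left|\langle(-1)^F\rangle_a\right|=\Big|\sum_n\prod_i c_{i,n}\Big|\leq\max_i\sum_n|c_{i,n}|^4 .$$

Since $\epsilon_i=\pm1$, we have $|c_{i,n}|=|c_{i,-n}|$. Also $|c_{i,n}|\leq2/\pi$, the mean of $|\cos|$. The numbers $2|c_{i,n}|^2$ with $n>0$ therefore sum to 1, and each is at most $w=8/\pi^2$. It follows that

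$$\sum_n|c_{i,n}|^4\leq\tfrac12\left[w^2+(1-w)^2\right]<0.347 .$$

Hence $P(F\text{ odd})=\frac12[1-\langle(-1)^F\rangle]>0.326$, which proves (3). ∎

### 2.3 Distribution of Sizes

From now on $R$ is large, $C$ follows the circle $x^2+y^2=R^2$, $z=0$, and $\Sigma$ follows its disc, both to within a bounded distance.

A spanning loop with $k\neq0$ has diameter at least $R/2$. To see this, note that its convex hull must meet $C$, since otherwise the loop could be contracted without crossing $C$. So the loop reaches a point where $|x|$ or $|y|$ is at least $R/\sqrt2-O(1)$. Being spanning, it also passes within $O(1)$ of both planes.

Theorem 1 then has two unconditional consequences.

**The unbiased model is extended.** With probability at least $p_q$, a string of diameter at least $R/2$ crosses $\Sigma$. Take $R=2n$ and cover $\Sigma$ by a bounded number of boxes of side $n$. By translation invariance, such a box meets a string of diameter at least $n$ with probability bounded below uniformly in $n$. This answers the first question of Sheffield and Yadin affirmatively.

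**Any spectrum steeper than (1) forces infinite strings.** Suppose all strings are finite, and mark one point on each loop by a translation-invariant rule. A loop of diameter $\rho\geq R/2$ that crosses $\Sigma$ has its mark within $4\rho$ of the origin. So

$$p_q\leq\text{const}\int_{R/2}^\infty\rho^3\,dn(\rho)$$

for all large $R$. The tail of a convergent integral tends to zero, so $\int^\infty\rho^3\,dn$ must diverge. In particular, $dn\propto d\rho/\rho^\tau$ with $\tau>4$ is impossible without infinite strings.

The spectrum (1) is the marginal case, so its amplitude matters.

## 3. On the Infinite String Problem

The argument for the marginal case runs as follows:

- Theorem 1 requires a definite amount of long string on every scale.
- The loop law determines how much of it finite loops can provide.
- Any deficit must be made up by infinite strings.

The second step needs a precise form of the loop law and an exact calculation.

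### 3.1 Brownian Loops

Scale-invariant oriented Brownian loops are described by the measure [Lawler and Werner, 2004]

$$\mu=\int d^3x\int_0^\infty\frac{dt}{t}\,(2\pi t)^{-3/2}\,P^{\,t}_{x,x},$$

where $P^{\,t}_{x,x}$ is the law of a Brownian bridge of duration $t$ from $x$ to $x$.

Consider the closed strings of diameter at least $R/2$ that come within $2R$ of the origin, and shrink them by a factor $R$. I say that the loops obey the *Brownian law with amplitude $\kappa$* if the mean density of these curves converges weakly, as $R\to\infty$, to the corresponding restriction of $\kappa\mu$. Curves are compared uniformly, up to parametrization. This is a hypothesis on mean numbers only, and different loops may be correlated in any way.

This law is the precise version of (1), with $\alpha$ proportional to $\kappa$. For strings with $\langle r^2\rangle=a\ell$, it corresponds to the length distribution

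$$dn=\kappa\left(\frac{3}{2\pi a\ell}\right)^{3/2}\frac{d\ell}{\ell}. \tag{7}$$

The random-walk value is $\kappa=1$, for which $\ell\,dn/d\ell$ equals the return density of the walk. Continued to very long loops in a periodic box, this value gives $d\ell/\ell$ loops per length interval. That is the coefficient found by Nahum *et al.* [2013] for directed loops of unit fugacity. These considerations motivate $\kappa=1$, but I do not use them in any proof.

**Theorem 2.** *Let $k$ be the linking number with the unit circle in the plane $z=0$, centred on the origin. Let $S$ be the set of loops meeting both planes $x=0$ and $y=0$. For $0\leq\phi\leq1$,*

$$\Phi(\phi)\equiv\int_S(1-\cos2\pi\phi k)\,d\mu=\tfrac12\ln(1+\sin\pi\phi). \tag{8}$$

The proof treats $\phi$ as an Aharonov–Bohm flux along the circle, following Edwards [1967], and evaluates a heat trace on the three-sphere.

**Passing to the sphere.** I use two standard invariances of the loop measure of a diffusion, regarded as a measure on unrooted, unparametrized loops [Le Jan, 2011; for the resulting conformal invariance in three dimensions, see Jego and Lupu, 2026]. Conjugating the generator by a positive function leaves the measure unchanged, because the extra factors cancel around a loop. Multiplying the generator by a positive function also leaves it unchanged, because this is a change of time.

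Stereographic projection is given by

$$w_1=\frac{2(x+iy)}{1+r^2},\qquad w_2=\frac{2z+i(r^2-1)}{1+r^2}.$$

With $\Omega=2/(1+r^2)$, it satisfies

$$\Omega^{-5/2}\,(-\nabla^2)\,\Omega^{1/2}=-\nabla^2_{S^3}+\tfrac34 .$$

So $\mu$ is also the loop measure of $-\nabla^2_{S^3}+\frac34$.

Write $w_1=\cos\chi\,e^{i\vartheta}$ and $w_2=\sin\chi\,e^{i\omega}$. Then $\vartheta$ is the azimuth about the $z$-axis, the unit circle is $w_2=0$, and $k$ is the winding number of $\omega$ up to sign.

**The spectrum.** Weighting loops by $e^{2\pi i\phi k}$ amounts to taking the heat trace over functions that acquire the factor $e^{2\pi i\phi}$ under $\omega\to\omega+2\pi$. The regular eigenfunctions are

$$e^{im\vartheta}e^{i\nu\omega}\cos^{|m|}\!\chi\;\sin^{|\nu|}\!\chi\;P_j^{(|\nu|,|m|)}(\cos2\chi),$$

where $P_j$ is a Jacobi polynomial, $m\in\mathbb Z$, $\nu=n+\phi$ with $n\in\mathbb Z$, and $j\geq0$. The eigenvalues are $M_\phi^2-\frac14$, with

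$$M_\phi=|m|+|n+\phi|+2j+1 .$$

Restricting loops to a half-space or quadrant imposes Dirichlet conditions in $\vartheta$. A half-space has one mode for each $m=1,2,3,\dots$, and a quadrant has one for each $m=2,4,6,\dots$. The indicator of $S$ is

$$1-\sum_i1_{\{\gamma\subset H_i\}}+\sum_i1_{\{\gamma\subset Q_i\}},$$

where $H_i$ and $Q_i$ now denote open regions. The resulting multiplicity is $1$ for $m=0$, $2-4=-2$ for odd $|m|$, and $2-4+4=2$ for even $|m|>0$. This is the same as summing over all $m\in\mathbb Z$ with weight $(-1)^m$. Thus

$$\Phi(\phi)=\int_0^\infty\frac{dt}{t}\,e^{t/4}\,T(t),\qquad T(t)=\sum_{m,n,j}(-1)^m\left[e^{-tM_0^2}-e^{-tM_\phi^2}\right].$$

Here $T(t)\geq0$, since it is an integral of $1-\cos2\pi\phi k$ over loops of fixed duration.

**Summing the modes.** We have the identities

$$e^{-sM}=\int_0^\infty\frac{s\,e^{-s^2/4t}}{\sqrt{4\pi t^3}}\,e^{-tM^2}dt,\qquad \int_0^\infty2\cosh\frac s2\;\frac{e^{-s^2/4t}}{\sqrt{4\pi t^3}}\,ds=\frac{e^{t/4}}t .$$

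Positivity of $T$ allows the two integrations to be exchanged. For each $s>0$ the mode sums converge absolutely, and so

$$\Phi(\phi)=\int_0^\infty\frac{ds}{s}\,2\cosh\frac s2\sum_{m,n,j}(-1)^m\left[e^{-sM_0}-e^{-sM_\phi}\right].$$

The three sums are geometric:

$$\sum_m(-1)^me^{-s|m|}=\tanh\frac s2,\qquad \sum_ne^{-s|n+\phi|}=\frac{\cosh(\frac12-\phi)s}{\sinh(s/2)},\qquad \sum_je^{-s(2j+1)}=\frac1{2\sinh s}.$$

They give

$$\Phi(\phi)=\int_0^\infty\frac{\cosh(s/2)-\cosh(\frac12-\phi)s}{s\,\sinh s}\,ds .$$

For $|b|<1$, integrate the standard formula $\int_0^\infty ds\,\sinh bs/\sinh s=\frac\pi2\tan\frac{\pi b}2$ with respect to $b$. This gives

$$\int_0^\infty\frac{\cosh bs-1}{s\sinh s}\,ds=-\ln\cos\frac{\pi b}2 .$$

Therefore $\Phi=\ln\left[\sqrt2\cos\left(\frac\pi4-\frac{\pi\phi}2\right)\right]$, which is (8). ∎

Averaging (8) over $\phi$ counts the loops with $k\neq0$. Setting $\phi=\frac12$ counts those with odd $k$ twice. With Catalan's constant $G$,

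$$\mu(S,\,k\neq0)=\frac{2G}\pi-\frac{\ln2}2=0.2365\ldots,\qquad \mu(S,\,k\text{ odd})=\frac{\ln2}4=0.1732\ldots \tag{9}$$

### 3.2 The Deficit

**Theorem 3.** *Suppose the closed loops obey the Brownian law with amplitude $\kappa$. If $\kappa<1.25$, then almost surely infinite strings exist and occupy a non-zero fraction of the faces of the lattice. For continuous phases, $\kappa<1.88$ suffices.*

Let $m(R)$ be the mean number of spanning loops with $k\neq0$. If $F\neq0$, then either such a loop exists or an infinite string crosses $\Sigma$. So (2) gives, without any hypothesis on the loops,

$$P(\text{an infinite string crosses }\Sigma)\geq p_q-m(R). \tag{10}$$

By Section 2.3, the loops counted by $m(R)$ are among those covered by the Brownian law. A $\mu$-typical loop avoids the unit circle, since a smooth curve is polar in three dimensions. It also crosses any plane that it touches. Its linking number and its membership of $S$ are therefore stable under small perturbations, and weak convergence gives

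$$m(R)\to\kappa\,\mu(S,\,k\neq0).$$

Now $p_q\geq8/27>1.25\times0.2366$, so the right-hand side of (10) is positive for large $R$.

For continuous phases, repeat the argument with loops of odd $k$, using (3) and $0.326>1.88\times0.1733$.

In either case, one of the finitely many faces of $\Sigma$ lies on an infinite string with positive probability. The model is built from independent variables, so the ergodic theorem gives such faces a positive density almost surely. ∎

The random-walk value $\kappa=1$ lies inside both ranges.

If the rescaled loops converge to a *Poisson* ensemble of intensity $\kappa\mu$, a simpler argument works for every $\kappa>0$. Suppose there are no infinite strings, and take two contours of radius $R$ a distance $3R$ apart. Let $F'$ and $F''$ be the fluxes through them of loops of diameter greater than $R$.

As in (4), each flux is a circulation minus the contribution of smaller loops. It therefore depends only on variables within $R+O(1)$ of its contour, and $F'$ and $F''$ are independent. In the Poisson limit, however,

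$$\frac{\langle(-1)^{F'+F''}\rangle}{\langle(-1)^{F'}\rangle\langle(-1)^{F''}\rangle}=\exp\left[4\kappa\,\mu(\text{both linking numbers odd})\right]>1,$$

a contradiction. Theorem 3 is what covers correlated loops.

### 3.3 Strings in a Bubble

Let the phases be random inside a ball of radius $L$ and equal to a fixed value outside. All strings are now closed. Call a loop a *wall loop* if $V(\gamma)$ contains a vertex outside the ball. Take $R\leq L/2$, and let $\mathcal K$ consist of the confined paths that are not wall loops.

By (4), $F$ then depends only on variables inside the bubble. It has the same distribution as in the infinite system with the same $\mathcal K$. So Theorem 1 holds unchanged, whatever the boundary condition.

Choosing $R=L/2$ shows, unconditionally, that a large bubble contains a loop of diameter at least $L/4$ with probability at least $p_q$.

Next, a path that stays away from the wall has the same probability of being a string as in the infinite system. Hence

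$$P(\text{a wall loop links }C)\geq p_q-m(R)\qquad\text{for every }L\geq2R. \tag{11}$$

Under the hypothesis of Theorem 3, this bound, or its parity version, is positive for a fixed large $R$ and does not depend on $L$. For $\kappa=1$ and large $R$, it exceeds $0.05$ for three-valued phases and $0.15$ for continuous phases. In contrast, the mean number of Brownian loops extending from $\Sigma$ to distance $L$ is only of order $R/L$.

The fixed phase therefore does prevent open strings, as Vachaspati [1998] suggested, but it does not remove the long-string population. Under the Brownian law in this range of $\kappa$, that population survives as an excess of bubble-sized loops that touch the wall.

## 4. Outlook

The inequality (2), the extended phase and the bound $\tau\leq4$ in the absence of infinite strings follow from the random phases alone. The existence of infinite strings does not yet follow, because the Brownian law and its amplitude have not been proved. The second question of Sheffield and Yadin thus remains open.

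Equation (10) reduces that question to an upper bound on finite loops. It is enough to show that $m(R)<p_q$ for a single value of $R$.

The result also suggests a test that does not require following any string to infinity. One can measure the shapes of the finite loops and extract $\kappa$ from (7). Brownian shapes with $\kappa$ below the threshold would imply infinite strings in an unbounded sample. All of this concerns the network at formation, and a comparison with $^3$He must also account for the subsequent motion of the vortices.

## References

Bradley, R. M., Debierre, J.-M. and Strenski, P. N., Phys. Rev. Lett. **68**, 2332 (1992).

de Bruijn, N. G., van Ebbenhorst Tengbergen, C. and Kruyswijk, D., Nieuw Arch. Wiskunde (2) **23**, 191 (1951).

Edwards, S. F., Proc. Phys. Soc. **91**, 513 (1967).

Hindmarsh, M. and Strobl, K., Nucl. Phys. **B437**, 471 (1995).

Jego, A. and Lupu, T., arXiv:2601.04840 (2026).

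Klippel, A., arXiv:2612.42698 (2026).

Lawler, G. F. and Werner, W., Probab. Theory Relat. Fields **128**, 565 (2004).

Le Jan, Y., *Markov Paths, Loops and Fields*, Springer (2011).

Lieb, E., Schultz, T. and Mattis, D., Ann. Phys. **16**, 407 (1961).

Nahum, A. and Chalker, J. T., Phys. Rev. **E85**, 031141 (2012).

Nahum, A., Chalker, J. T., Serna, P., Ortuño, M. and Somoza, A. M., Phys. Rev. Lett. **111**, 100601 (2013).

Ruutu, V. M. H. *et al.*, Nature **382**, 334 (1996).

Scherrer, R. J. and Frieman, J. A., Phys. Rev. **D33**, 3556 (1986).

Sheffield, S. and Yadin, A., Electron. J. Probab. **19**, no. 4 (2014).

Vachaspati, T., "Topological Defects: Fossils from the Early Universe", arXiv preprint (1998).

Vachaspati, T. and Vilenkin, A., Phys. Rev. **D30**, 2036 (1984).
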